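# Completely free graphs in genus one 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu classified the one-vertex graphs in closed orientable 3-manifolds whose nontrivial subgraphs all have handlebody exteriors. We remove the restriction to one vertex and classify all such graphs in every closed orientable 3-manifold other than $S^3$, where the answer was known. New graphs occur only in the lens spaces $L(p,2)$ with $p$ odd. The space $L(5,2)$ is exceptional: it contains theta graphs with four and five edges, and a unique $K_4$. Except in $S^2\times S^1$, it suffices to assume that the exteriors are irreducible and have compressible boundary.

Throughout, $M$ is a closed orientable 3-manifold other than $S^3$. Graphs are finite and may have loops and multiple edges. The exterior of a graph $G\subset M$ is $E(G)=M-\eta(G)$, where $\eta(G)$ is the interior of a regular neighborhood $N(G)$. A graph is *nontrivial* if it is nonempty and each of its components contains a cycle. A nontrivial graph $G\subset M$ is *completely free* if $E(G')$ is a handlebody for every nontrivial subgraph $G'$, including $G$ itself.

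Pendant edges and vertices of valence two do not affect this property, so we discard the former and ignore the latter. The property passes to nontrivial subgraphs and is preserved by contracting a non-loop edge. A completely free graph has no two disjoint cycles, since a handlebody has connected boundary. Its cycles have solid torus exteriors, so $M$ is $S^2\times S^1$ or a lens space.

A *star* is a tree with one interior vertex, its edges are its *legs*, and a *tripod* is a star with three legs. For a forest $t$, let $\hat t$ be the graph obtained by identifying all the leaves to one vertex $v$. A star with $k$ legs gives the theta graph $\theta_k$.

**Theorem 1.** *An abstract graph $G$ has a completely free embedding in $M$ if and only if one of the following holds.*

1. *$M$ is $S^2\times S^1$ or a lens space, and $G$ has one vertex.*
2. *$M=L(p,2)$ with $p$ odd, and $G=\hat t$, where each tree of $t$ has at most three leaves.*
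3. *$M=L(5,2)$, and either $G=K_4$ or $G=\hat t$, where one tree of $t$ has four leaves and the others at most three, or one has five leaves and the others are arcs.*

Theorem 2 below determines the embeddings as well. In $S^3$ the problem was solved by Gordon [G] for one-vertex graphs, by Scharlemann and Thompson [ST] for planar graphs, and by Robertson, Seymour and Thomas [RST] in general: all subgraph complements have free fundamental group exactly when each cycle bounds a disk with interior disjoint from the graph. Wu [Wu3] extended Gordon's case to all $M$. The only result I know for more vertices outside $S^3$ is that of Cho and Koda [CK, Theorem 4.4]. They describe the primitive triples in genus two splittings of lens spaces, which amounts to the case $G=\theta_3$.

We need a model of a lens space. Let $D$ be the unit disk, let $r$ be prime to $p\ge2$, and put
$$V=D\times[0,1]\,/\,(z,1)\sim(e^{2\pi i r/p}z,0).$$
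The vertical arcs on $\partial V$ join up to form closed curves. Collapsing each of these to a point gives $L(p,r)$, and $\partial V$ becomes a circle $a$ with exterior $V$. The boundary of $D_0=D\times\{1/2\}$ covers $a$ exactly $p$ times. If $a$ carries $n$ vertices, their preimages are $pn$ *marked points*, numbered consecutively modulo $pn$. The meridian of an edge of $a$ is a vertical curve. Going upward, it crosses $\partial D_0$ in arcs $(j,j+1)$, $(j+rn,j+rn+1),\dots$.

Unless stated otherwise, $a$ has one vertex $v$. The chord $\overline{0r}$ of $D_0$ then becomes a loop $b$ at $v$, isotopic to the core of $V$, with $[b]=r[a]$. For $L(p,2)$ we always take $r=2$.

Define a complex $Y\subset M$ as follows. Its 1-skeleton $Y^1$ is $a\cup b$, except that $Y^1=a$ if $r\equiv\pm1 \pmod p$, and $Y^1=a=\{*\}\times S^1$ in $S^2\times S^1$. Write $N(Y^1)$ as a ball $N(v)$ with 1-handles $D^2\times I$. A *copy* of an edge is an arc $\{z\}\times I$ in its handle, coned to $v$. In these terms the main result of [Wu3] reads:

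> *A one-vertex graph is completely free if and only if, up to homeomorphism of $M$, it consists of copies of edges of $Y$.*

The complex $Y$ has faces only if $M=L(p,2)$ with $p$ odd. If $p=3$, the face is $F_1=D_0$, with sides $a,a,a$. If $p\ge7$, the face $F_1$ is the triangle with vertices $0,1,2$ cut from $D_0$ by $\overline{02}$, with sides $a,a,b$.

If $p=5$, let $Y$ be the 2-skeleton of the quotient of the boundary of a 4-simplex by the cyclic permutation of its vertices $0,\dots,4$. This triangulation has one vertex, two edges $a=[01]$ and $b=[02]$, two faces $F_1=[012]$ and $F_2=[013]$, and one tetrahedron $\sigma$. The faces have sides $a,a,b$ and $a,b,b$. They cut $E(a\cup b)$ into a ball, and each edge occurs exactly once in one of them. So $a\cup b$ is completely free, the manifold is $L(5,2)$, and by Wu's theorem the two descriptions of $Y^1$ agree. Multiplication by 2 gives a symmetry exchanging $a$ and $b$.

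Outside $N(Y^1)$ a face is a hexagon, three of whose sides lie on $N(v)$. A *face tripod* lies in a parallel copy of this hexagon, joins its center to those three sides, and is then coned to $v$.

A graph is *standard* if a homeomorphism of $M$ carries it to one of the following.

- **(S1)** A union of copies of edges of $Y$, face tripods in disjoint hexagons, and, if $M=L(5,2)$, at most one tree in $\sigma$. This tree is either the cone on the four vertices of $\sigma$, or one of the three trees obtained by pushing a pair of opposite edges into $\sigma$ and joining their midpoints by a segment.
- **(S2)** In $L(5,2)$, a tree in $D_0$ whose leaves are the five marked points, together with any number (possibly zero) of copies of $a$.
- **(S3)** In $L(5,2)$, the graph $K_4$ formed by $a$, with three vertices, and the radii of $D_0$ to the marked points $0,5,10$.

**Theorem 2.** *For a nontrivial graph $G$ in $M$, conditions (1) and (2) below are equivalent. If $M\ne S^2\times S^1$, they are also equivalent to (3).*

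1. *$G$ is standard.*
2. *$G$ is completely free.*
3. *The exterior of every nontrivial subgraph of $G$ is irreducible and has compressible boundary.*

Condition (3) weakens the hypothesis of Wu's theorem even for one vertex. It is analogous to the theorem that minimally knotted graphs in $S^3$ have boundary-irreducible exteriors [OT].

The exception is needed. Take Kinoshita's theta curve in $S^3$, remove two small balls that touch it only at its vertices, and glue the boundary spheres so as to identify the vertices. This adds a 1-handle to each subgraph exterior, and gives a graph in $S^2\times S^1$ satisfying (3) but not (2).

We begin by checking the examples.

**Lemma 3.** *Standard graphs are completely free.*

*Proof.* In a nontrivial subgraph of a graph of type (S1), each tree can be slid onto sides of its hexagon or onto edges of $\sigma$ without changing the exterior. The result consists of copies of edges of $Y$, so Wu's theorem applies.

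Now let $t\subset D_0$ be a forest with its leaves on $\partial D_0$, and call the components of $D_0-t$ *sectors*. They cut $V-\eta(t)$ into a ball, so $V-\eta(t)$ is a handlebody. It remains one after attaching a 2-handle along a curve that crosses some sector exactly once.

A subgraph of type (S2) consists of such a forest and $m$ copies of $a$. If $m\geq1$, its exterior is $V-\eta(t)$ with $m-1$ added 1-handles. If $m=0$ and some tree of $t$ has two consecutive marked points as leaves, the meridian of $a$ crosses the sector between them once. Otherwise $t$ is a single diagonal of the pentagon, which gives a core of $V$.

For (S3), subgraphs containing $a$ have exterior of the form $V-\eta(t)$. Each of the three sectors contains five of the fifteen boundary arcs, so the meridian of each edge of $a$ crosses some sector once. This settles $K_4$ minus an edge of $a$. The remaining subgraphs are cycles made of two radii and an arc of $a$. Shrinking that arc turns the cycle into a side or diagonal of the pentagon, hence a core. ∎

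We shall use Wu's version of the handle addition lemma [Wu1], in the form given in [Wu3, Lemma 8]. For $K=\emptyset$ it is Jaco's lemma [J]. Write $X_c$ and $F_c$ for the manifold and the surface that result from attaching a 2-handle to $X$ along a curve $c$ in $F\subset\partial X$.

**Lemma 4.** *Suppose $K\subset F$ is a 1-manifold disjoint from $c$, and $F-K$ is compressible in $X$. If a disk $\Delta$ compresses $F_c$ in $X_c$, then some disk $\Delta'$ compresses $F-c$ in $X$ and satisfies $\partial\Delta'\cap K\subset\partial\Delta\cap K$.*

In Lemmas 5–11, $M$ is a lens space. For a completely free graph $G$, put $X=E(G)$ and let $c_e\subset\partial X$ be the meridian of the edge $e$. The meridians cut $\partial X$ into planar surfaces $P_x$, one for each vertex $x$. They cut the boundary of a disk in $X$ into arcs, which we call its *corners*. The sequence of meridians crossed by the boundary describes a null-homotopic closed walk in $G$.

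By uniqueness of genus one splittings [BO], every cycle has class $\pm[a]$ or $\pm[b]$. In particular, *no cycle is null-homotopic*. It follows that *each $P_x$ is incompressible*. Indeed, a compressing disk would give a sphere meeting $G$ only at $x$, and the ball that it bounds would contain a cycle.

Curves on $\partial X$ are taken to be geodesics in a hyperbolic metric, so any two meet minimally, and disks are taken to meet in arcs only. If $Q'$ is an outermost subdisk cut from a disk $Q$ by a family of disks, the arc $Q'\cap\partial X$ is a *wave*. It begins and ends on the same side of one disk of the family and is not parallel into the boundary of that disk.

The next lemma is proved by deletion and contraction, as in [ST] and [Wu2].

**Lemma 5.** *If $C$ is a cycle in a completely free graph $G$, then $E(C)$ has a meridian disk disjoint from $G$.*

*Proof.* We induct on the number of edges. Gordon's theorem [G, Theorem 1] says that disjoint curves on the boundary of a handlebody have disjoint dual disks if attaching 2-handles along any subset of them gives a handlebody. So if every edge outside $C$ has both ends on $C$, these edges form a trivial tangle in $E(C)$, and we are done.

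Otherwise choose an edge $e$ with an end off $C$. It is not a loop, since there are no disjoint cycles. Let $F$ be $\partial X$ minus the meridians of the edges not in $C\cup e$, and let $c=c_e$. By induction, applied to $G/e$ and $G-e$, both $F$ and $F_c$ are compressible. By Lemma 4 so is $F-c$. As the $P_x$ are incompressible, we obtain a compressing disk for $\partial E(C)-G$.

If this is not a meridian disk, it cuts off a ball containing part of $G$. Delete that part, find a meridian disk by induction, and isotope it off the ball. ∎

**Lemma 6.** *Suppose a completely free graph is the union of a cycle $C$ and a star $T$ with its leaves on $C$ and its center $w$ off $C$. Then, up to homeomorphism, $C=a$ and $T$ is a union of radii of $D_0$ to distinct marked points.*

*Proof.* Let $D$ be a meridian disk of $V=E(C)$ disjoint from $T$, and let $B$ be the ball obtained by cutting along it. We claim that $\partial D$ crosses the meridian $c$ of each edge of $C$ always in the same direction. To prove this, contract the other edges of $C$.

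The curves $c$ and $\partial D$ divide $\partial V$ into disk regions. No region contains two endpoints of $T$, since the corresponding cycle would be null-homotopic.

If the claim fails, $c$ has arcs returning to each side of $\partial D$. So there are bigon regions $R^+$ and $R^-$, each abutting $D$ along a single arc, from opposite sides. By minimality they contain the endpoints of legs $e_1$ and $e_2$. Lemma 5, applied to $e_1\cup e_2$, gives an essential disk $Q\subset X$ that meets no meridians but those of $e_1$ and $e_2$.

Let $S\subset\partial X$ consist of the punctured regions $R^\pm$, the tubes around $e_1,e_2$, and $P_w$. It is isotopic to $P_w$, so is incompressible. The curve $\partial Q$ cannot lie in $S$ or in another region, so $Q$ meets $D$. Let $\omega$ be a wave, based on the side of $R^+$, say.

If $\omega\subset S$, both its ends lie on the one arc where $R^+$ abuts $D$. Closing it along that arc gives a loop that is null-homotopic in $X$, hence in $S$. This contradicts the minimality of $\partial Q\cap\partial D$.

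If $\omega$ lies in another region, its outermost disk misses $T$. The disk that $\omega$ cuts from $\partial V$ does not contain $R^-$. Since $T$ is connected, that disk contains no endpoint of $T$, and we have the same contradiction. This proves the claim.

We can therefore identify $V$ with the model so that all the meridians of $C$ are vertical. Coning off $\partial B$ turns $T$ into a theta graph in $S^3$ whose nontrivial subgraphs have handlebody exteriors. This graph is planar by [ST], so $T$ is isotopic in $B$ to the cone on its endpoints. The endpoints lie in distinct regions and can be slid to distinct marked points. ∎

Let $T$ be a star with center $w$, and let $s$ be a non-peripheral simple closed curve in $P_w$. Denote by $T_s$ the tree obtained by splitting $w$ into an edge with meridian $s$. The next lemma finds the allowable splittings in $L(5,2)$. Its proof uses the fact that
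$$\langle \alpha,\beta,u\mid \alpha^2\beta^{\pm2}u^{\pm3}\rangle\ \text{ is not free of rank two.}\tag{$*$}$$
Indeed, this group maps onto $\mathbb Z_2*\mathbb Z_2*\mathbb Z_3$, which has rank three by Grushko's theorem.

**Lemma 7.** *Let $M=L(5,2)$, and suppose $\hat T_s$ is completely free. If $T$ is the cone in $\sigma$, then $T_s$ is one of the three split trees in (S1). If $T$ consists of the five radii of $D_0$, then the splitting can be performed within $D_0$.*

*Proof.* By Lemmas 3 and 6, applied to $a\cup\hat T$, we may regard the cone in $\sigma$ as the union of the radii to $0,1,2,3$. So in both cases $T$ is a union of radii $e_i$. The curve $s$ cuts off a pair of pants containing the meridians of two legs $e_i,e_j$.

Cut $V$ along $D=D\times\{0\}$ to obtain a ball $B$. As $B-\eta(T)\cong P_w\times I$, the tree $T_s$ lies in a properly embedded disk in $B$. Thus subgraphs of $a\cup\hat T_s$ containing $a$ have handlebody exteriors, and this graph is completely free. Lemma 5 gives an essential disk $Q$ that misses $s$ and all meridians except those of $e_i,e_j$.

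The regions on $\partial V$ are now five rectangles, each containing at most one endpoint of $T$. As in Lemma 6, $Q$ meets $D$, and a wave cannot begin and end in the same rectangle. So a wave runs from the rectangle of $e_i$, through the pair of pants, to the rectangle of $e_j$.

Its outermost disk gives a homotopy of the wave into the top or the bottom of $B$. Project this homotopy to $P_w$, and recall that homotopic simple arcs are isotopic. We find that $T_s$ is formed from the chord $\overline{ij}$, lifted above or lowered below $D_0$, by joining it to the center of the remaining radii. If the legs $e_i,e_j$ are adjacent among the legs, both choices give the splitting within $D_0$.

We show that $\overline{02}$ cannot lie above $\overline{13}$. The fundamental group of the complement in $V$ of two such chords is free on $u,x,y$. These generators are dual to $D$ and to the horizontal disks cut off by $\overline{13}$ and $\overline{02}$ that contain the points $2$ and $1$, respectively. The meridian of $a$ passes through $(0,1),(2,3),(4,0),(1,2),(3,4)$ in turn, and reads
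$$yu\cdot xu\cdot u\cdot xyu\cdot u=\alpha^2\beta^{-2}u^3,\qquad \beta=u^2x,\quad \alpha=yu^{-1}\beta^2 .$$
Since $\alpha,\beta,u$ is a basis, $(*)$ shows that the exterior of the two loops is not a handlebody.

With four legs this leaves at most one splitting for each of the three pairings. By Lemma 3 they are the three in (S1).

With five legs, rotate so that a nonadjacent pair $i,j$ is $0,2$. If $\overline{02}$ is lifted, it lies above $\overline{13}$. If it is lowered, then $\overline{41}$ lies above $\overline{02}$, which is the same forbidden configuration after rotation. ∎

Lemma 6 does not apply directly to $\theta_4$ and $\theta_5$, since the edges outside a cycle do not form a single star. We get around this by adding a loop. The use of waves here is a form of Whitehead's cut vertex argument.

**Lemma 8.** *Let $G\subset L(5,2)$ be a completely free $\theta_k$, where $k=4$ or $5$, and let $v$ be either vertex. Then, up to homeomorphism, $G=\hat T$ with $T$ a union of $k$ radii of $D_0$.*

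*Proof.* Let the vertices be $v,w$. Label the edges $e_i$ by distinct elements of $\mathbb Z_5$, so that $e_i\cup e_j$ has class $(i-j)[a]$. For $k=4$ we may use the labels $-1,0,1,2$. Write $c_i$ for the meridians.

By Wu's theorem $\Gamma=G/e_0$ is standard. The edges $e_{\pm1}$ are copies of $a$, and the remaining edges are copies of $b$. So $X$ contains a disk $B_1$ that meets $c_1$ and $c_{-1}$ once each and misses the other meridians of $\Gamma$. If $k=5$ there is a similar disk $B_2$ for $e_{\pm2}$, disjoint from $B_1$. Let $\mathcal B$ be the union of these disks. Since $e_i$ and $e_{-i}$ have opposite classes in $\Gamma$, each of the two arcs of $\partial B_i$ between $c_i$ and $c_{-i}$ runs from $P_v$ to $P_w$. It therefore crosses $c_0$ an odd number of times.

Cutting $X$ along $\mathcal B$ gives $X'=E(a\cup b)$. Each $B_i$ leaves two disks on $\partial X'$, which we call *scars*. The curves $c_i$ with $i\neq0$, joined across the scars, form $K'=c_a\cup c_b$. The curve $c_0$ is cut into *strands* disjoint from $K'$, and strands leave every scar on both sides of $K'$.

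No strand is parallel into $K'$ in the four-holed sphere $\partial X'-K'$. For an outermost such strand would either form a bigon with $\partial\mathcal B$, or run beside some $c_i$ from one scar to its twin. In the latter case its ends would be glued together, making $c_0$ parallel to $c_i$.

**Sublemma.** *For distinct nonzero labels $i,j$, there is an arc $\rho_{ij}$ from $c_i$ to $c_j$, lying in $P_v$ or $P_w$ and missing $\partial\mathcal B$. It is a corner of a disk in $X'$ that misses the scars and is isotopic in $(X',K')$ to $F_1$ or $F_2$.*

*Proof.* Let $Q$ be the disk given by Lemma 5 for $e_i\cup e_j$. It meets only the meridians $c_i,c_j$, so it misses the strands. Let $Q'\subset X'$ be an outermost subdisk cut off by $\mathcal B$, or $Q$ itself if $Q\cap\mathcal B=\emptyset$. In the first case $\partial Q'$ is a wave together with an arc $\gamma$ in one scar. We may assume that $\gamma$ meets $K'$ at most once.

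The disk $Q'$ is essential in $X'$. Otherwise $\partial Q'$ bounds a disk $\delta\subset\partial X'$, and by minimality $\delta$ contains a whole scar. Lift to the universal cover of $\partial X'$. Starting at that scar, follow strands in both directions, always leaving a scar on the side of $K'$ opposite to the one entered. Because no strand is parallel into $K'$, this path crosses pairwise distinct lifts of $K'$. Both its ends must therefore leave the lift of $\delta$. They can do so only through the one lifted scar containing $\gamma$, which the path visits at most once. This is a contradiction.

Now take the corners of $Q'$ with respect to $K'$, and call those that meet $\gamma$ *exceptional*. There are at most two, and if two, they are consecutive. No other corner is parallel into $K'$: the disk it cut off would either trap the strands from a scar or give a bigon between $\partial Q$ and a meridian.

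Remove any bigons between $\partial Q'$ and $K'$. Each removal merges an exceptional corner with its neighbors, and we call the merged corner exceptional. Afterwards there are still at most two exceptional corners, consecutive, and the other corners have not moved.

Isotope $F_1$ and $F_2$ to meet $K'$ and $Q'$ minimally. They cut $X'$ into a ball, on which the four copies of the faces are joined in pairs by six arcs of $K'$, in the pattern of $K_4$.

If $Q'$ misses the faces, it has at least three corners. Otherwise it has at least two waves with respect to the faces. Each wave separates the three copies on which it is not based. It thus crosses the triangle of arcs joining them at least twice, and contains a whole corner. Corners in different waves are not consecutive. In either case some unexceptional corner $\rho$ misses the faces.

This corner joins two of the six arcs, and so is parallel to a corner of a face. A copy of that face can be pushed to have $\rho$ as a corner, and then moved off the scars.

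The arc $\rho$ is a corner of $Q$, so it misses $c_0$. Every corner of a face joins distinct boundary components of $\partial X'-K'$. So if both ends of $\rho$ were on $c_i$, they would be on opposite sides of it, one in $P_v$ and one in $P_w$, which is impossible. The same holds for $c_j$. Hence $\rho$ joins $c_i$ to $c_j$. ∎

Suppose $\partial B_1$ meets $c_0$ more than twice. Then one of its two arcs crosses $c_0$ at least three times. It therefore contains an essential arc in $P_v$ and an essential arc in $P_w$, each with both ends on $c_0$. Each of these divides the nonzero labels into two nonempty sets. For any two such partitions of a set, some pair $i,j$ is separated by both. Then $\rho_{ij}$ can lie in neither $P_v$ nor $P_w$, contrary to the Sublemma.

So $B_1$ is a quadrilateral with sides along $e_1,e_0,e_{-1},e_0$. If $k=5$, name the vertices so that $\rho_{2,-2}\subset P_w$. Let $\tau$ be the loop at $v$ given by a diagonal of $B_1$. It divides $B_1$ into two triangles, with sides $\tau,e_0,e_1$ and $\tau,e_0,e_{-1}$.

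We check that $G\cup\tau$ is completely free. Let $H$ be a subgraph containing $\tau$ and without pendant edges.

- If $H=\tau$ or $H\supset e_0$, its exterior is that of a subgraph of the standard graph $\Gamma\cup\tau$.
- If $H$ contains $e_1$ or $e_{-1}$ but not $e_0$, slide $\tau$ across a triangle to $e_0$. The exterior is that of a nontrivial subgraph of $G$.
- Otherwise $k=5$ and $H=\tau\cup e_2\cup e_{-2}$. Push $e_2\cup e_{-2}$ off $w$ along $\rho_{2,-2}$. The disk of the Sublemma is a copy of $F_2$ missing $B_1$, and hence missing $\tau$. Across it the resulting arc is isotopic to a copy of $a$. So $E(H)$ is the exterior of two copies of $a$.

In each case $E(H)$ is a handlebody. Lemma 6 with $C=\tau$ now makes $G$ a union of radii.

This picture is symmetric in $v$ and $w$. It meets each solid torus of the splitting in radii of a meridian disk, and the radii end at $k$ of the five points where the two disks meet. So the conclusion holds for either vertex. ∎

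In particular, a completely free $\theta_4$ is the cone in $\sigma$, since that cone is one such graph. Next we restore loops, by the method of the Sublemma in [Wu3].

**Lemma 9.** *Let $M=L(5,2)$, and let $T$ be the cone in $\sigma$ or the five radii of $D_0$. Suppose a completely free graph $G$ is obtained from $\hat T$ by adding loops at $v$. Then an isotopy preserving $\hat T$ takes these loops to copies of $a$ and $b$, and to copies of $a$ alone if $T$ has five legs.*

*Proof.* Fix a loop $l$. We claim that some disk in $X$ meets the meridians of $l$ and of two legs $e_i,e_j$ once each, and misses the other meridians. If $l$ is the only loop, apply Lemma 6 with $C=l$ and take a sector between consecutive marked points.

Add the other loops one at a time. When adding $l'$, apply Lemma 4 with $F$ the whole boundary, $c=c_{l'}$, and $K$ the union of the other meridians. Here $F-K$ is compressible by Lemma 5. The new disk meets the meridians in a subset of the three old points. The subset is nonempty because $P_v$ and $P_w$ are incompressible. It is not proper because neither $l$ nor $e_i\cup e_j$ is null-homotopic. This proves the claim.

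Let $\rho$ be the corner of this disk at $w$, and let $s\subset P_w$ enclose $\rho$ and the meridians of $e_i,e_j$. A subgraph of $\hat T_s$ containing the new edge has the exterior of a subgraph of $\hat T$. In any other subgraph, the loop $e_i\cup e_j$, if present, is isotopic to $l$ across the disk. So $\hat T_s$ is completely free.

By Lemma 7, $\rho$ is the corner at $w$ of the cone on an edge of $\sigma$, or of a sector of $D_0$, respectively. Assume by induction that the other loops are in position. Move $l$ across the disk to run beside $e_i\cup\rho\cup e_j$, and then across that cone or sector. It becomes a copy of $a$ or $b$ in the first case, and of $a$ in the second. ∎

Tripods will be placed by means of the triangles that contain them.

**Lemma 10.** *Let $M=L(p,2)$ with $p$ odd. Let $\Gamma$ be a graph as in (S1), consisting of loops and possibly the cone $T$ in $\sigma$. Let $\Delta_1,\dots,\Delta_m$ be disjoint disks in $X=E(\Gamma)$. Suppose each misses the meridians of $T$ and meets the union $K$ of the loop meridians in three points. Then the tripods that join the centers of the $\Delta_j$ to their corners are simultaneously isotopic in $X$, with their ends in $P_v$, to face tripods.*

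*Proof.* A null-homotopic walk of length three has, up to sign, the form $3a$ if $p=3$, the form $2a-b$ if $p\ge5$, or the form $a+2b$ if $p=5$. These are the boundaries of the faces. In particular $\Gamma$ contains a copy of each edge of $Y$.

Let $X'=E(Y^1\cup T)$, omitting $T$ if it is absent, and let $K'$ be the union of the meridians of the edges of $Y$. Then $X$ is the union of $X'$ and a product $\Sigma\times I$ in the 1-handles. The two meet in annuli $A$ with cores $K'$. All disks below miss the meridians of $T$.

No disk meets $K$ or $K'$ exactly once, and one that misses them is inessential. Moreover, a disk in $X'$ meeting $K'$ twice is inessential. By homology, its two points lie on one meridian, say $c_a$, with opposite signs. So it cuts a ball from $E(a)$, and this ball meets $\partial E(a)$ in a disk that $c_a$ divides into two halves. If the ball contained $b$, we would have $[b]\in\{0,\pm[a]\}$. If it contained $T$, two legs would end in the same half, giving a null-homotopic cycle. So it contains neither.

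Isotope the $\Delta_j$ in $(X,K)$ to meet $A$ minimally. There are no circles of intersection, since $A$ is incompressible. There are no arcs inessential in $A$ either. Surgery along an outermost one would divide the three points of $K$ between two disks, so one disk would miss $K$ and be inessential, and the arc could be removed.

The boundary of a piece of $\Delta_j$ in $\Sigma\times I$ switches between $\Sigma\times0$ and $\Sigma\times1$ at each arc on $A$ and at each point of $K$. So the total number of these is even. An outermost piece must contain a point of $K$, by this parity or because no disk meets $K'$ once. Thus each arc cuts off exactly one point of $K$.

The central piece has three arcs and points in total, so it lies in $X'$. It is a disk $\Delta_j'$ meeting $K'$ three times, and the tripod can be isotoped within $\Delta_j$ into it.

Now isotope the $\Delta'_j$ in $(X',K')$ to meet the faces minimally. If a face meets them, it has an outermost subdisk containing at most one point of $K'$. Surgery along it gives two disks with at most five points in total. One has at most two and so is inessential, which contradicts minimality. Hence the $\Delta_j'$ miss the faces.

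Each $\Delta'_j$ has the same algebraic intersections with $K'$ as some face. As $H_1(M)$ is finite, their boundaries are homologous on $\partial E(Y^1)$. This surface has genus at most two, so the two disks are parallel in $E(Y^1)$. The region between them meets $P_v$ in three disks. It therefore cannot contain $T$, two of whose legs would end in the same disk. So the $\Delta'_j$ are parallel copies of the hexagons. ∎

The last lemma concerns graphs in which no vertex meets every cycle. Let $2C_3$ be the triangle with each edge doubled.

**Lemma 11.** *In $L(5,2)$, no embedding of $2C_3$ is completely free, and a completely free $K_4$ is standard.*

*Proof.* Suppose $2C_3$ is completely free, and apply Lemma 6 to a cycle of length two. There are ten marked points, and $T$ consists of radii to two even and two odd ones. No two of these four are consecutive, since no cycle is null-homotopic. Up to rotation they are therefore $0,2,5,7$.

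Let $x,y,z,t$ be the generators of $\pi_1(V-T)$ dual to the sectors starting at $0,2,5,7$. The meridians of the two edges of $a$ advance in steps of four, and read $xytyz$ and $xztyt$. Deleting those edges leaves two loops, whose exterior has fundamental group
$$\langle y,z,t\mid ytyz=ztyt\rangle .$$
In the basis $u=yt$, $\alpha=ytyz^{-1}$, $z$, the relation becomes $\alpha^2z^2=u^3$. This contradicts $(*)$.

For $K_4$, apply Lemma 6 to a triangle $C$. The three radii divide the fifteen boundary arcs into three gaps, none of length divisible by three. The two cycles through the radii bounding a gap of length $d$ have classes $\lfloor d/3\rfloor[C]$ and $\lceil d/3\rceil[C]$. Thus $d>3$, and the gaps are $(5,5,5)$ or $(4,4,7)$.

In the first case the graph is (S3), and the other three triangles have class $\pm2[C]$. In the second case one triangle $C'$ has class $\pm2[C]$, and the other three have class $\pm[C]=\pm2[C']$. Starting with $C'$ instead of $C$ then puts us in the first case. ∎

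*Proof of Theorem 2.* Lemma 3 gives (1)⇒(2), and (2)⇒(3) is clear.

Assume (2). By Wu's theorem we may suppose that $G$ has more than one vertex, all of valence at least three. We use Lovász's classification of such graphs with no two disjoint cycles ([L]; see also [KKY]). They are:

- $K_5$;
- wheels, possibly with multiple spokes;
- $K_{3,n}$, $n\ge0$, with non-loop edges possibly added among the three vertices of the first class;
- graphs with a vertex $v$ that meets every cycle, that is, graphs $\hat t$.

In all cases $G$ contains a $\theta_3$. Its three cycles have nonzero classes summing to zero, and two of them agree up to sign. So both some class $x$ and $2x$ are represented by cores. This forces $M=L(p,2)$ with $p$ odd.

A minor $\theta_k$ gives $k$ distinct residues modulo $p$ whose differences lie in $\{\pm1,\pm2\}$. Suppose $k\ge4$. Then $p\ge5$, and after translation the residues include $0$ and three of $\pm1,\pm2$. Two of those three differ by $3$, so $p=5$ and $k\le5$.

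Suppose no vertex meets every cycle. We claim that $G$ is $K_4$ or has a $2C_3$ minor. Indeed, $K_4$ with one edge doubled contracts to $2C_3$, and the wheel with four spokes contracts to the former graph. That wheel is a minor of $K_5$, of $K_{3,3}$, of every larger wheel, and of each graph on the list built from $K_{3,2}$. The graphs that remain have three or four vertices, and the claim is immediate for them. Both $K_4$ and $2C_3$ have a $\theta_4$ minor, so $p=5$. By Lemma 11, $G$ is standard.

Now let $G=\hat t$. Suppose some tree has at least four leaves, so that $p=5$. Contract its interior edges to obtain a star $T$. By Lemma 8, $T$ is the cone in $\sigma$ or the five radii of $D_0$. By Lemma 7, the original tree is one of those allowed in (S1) or (S2). For five leaves, apply that lemma to each interior edge, and note that disjoint splittings within $D_0$ can be performed together.

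If $T$ has five legs, Lemma 9 shows that every cycle in the other trees has class $\pm[a]$. A $\theta_3$ has cycles of both classes $\pm[a]$ and $\pm[b]$. So the other trees are arcs, and by Lemma 9 the graph is of type (S2).

If $T$ has four legs, we claim that no other tree $T'$ has four or more leaves. The pair $(E(\hat T),P_v)$ deformation retracts to $Y-\eta(v)$ and the link of $v$ in $Y$. In the universal cover, form the graph whose vertices are the lifts of this link and whose edges are the lifts of the edges of $Y$. It is built from one triangle by repeatedly attaching a triangle along a single edge, with a new third vertex. So it contains no $K_4$.

On the other hand, the ends of a lift of $T'$ lie on distinct lifts of $P_v$, because no cycle is null-homotopic. By Lemma 9, the path in $T'$ between any two leaves is properly homotopic to an edge of $Y$. Four leaves would therefore give a $K_4$, and the claim follows.

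It remains to treat graphs made of loops, tripods, and possibly the cone $T$. Thicken each tripod to a narrow triangle with its vertices at $v$, and replace the tripod by the three sides. The new graph $\Gamma$ is completely free. Indeed, using one or two sides in a subgraph gives the same exterior as using two or three legs, and using the third side adds a 1-handle.

By Wu's theorem, or by Lemma 9 if $T$ is present, $\Gamma$ is standard. By Lemma 10 the tripods are face tripods. Deleting the added loops and splitting the center of $T$ again, we see that $G$ is of type (S1). This proves (2)⇒(1).

Finally, assume (3) and $M\ne S^2\times S^1$. An irreducible manifold with a compressible torus boundary component is a solid torus. So $M$ is a lens space $L(p,q)$, all cycles are cores, and no two are disjoint. After contracting a spanning tree of a nontrivial subgraph, it suffices to treat a graph with one vertex and loops $e_1,\dots,e_n$, where $n\ge2$. By induction its proper nontrivial subgraphs are completely free. We must show that its exterior $X$ is a handlebody.

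Fix $i$. Remove the meridians $c_j$, $j\ne i$, from $\partial X$ one at a time. The surface is compressible at the start. It stays compressible by Lemma 4 with $K=\emptyset$, because Lemma 5 applies to the loop $e_i$ in the graph with $e_j$ deleted. We end with a disk $D_i\subset E(e_i)$ that misses the other loops and is essential in their complement.

If $D_i$ cuts off a ball and has loops on both sides, then $X$ is a boundary sum of two manifolds. Each is cut by a disk from the exterior of a proper subgraph, so both are handlebodies, and so is $X$. If the ball contains all the other loops, replace $D_i$ by a meridian disk outside the ball.

We may thus assume that every $D_i$ is a meridian disk. Then $\partial D_i\cdot c_j=\pm p\,\delta_{ij}$, so the $n$ curves $\partial D_i$ are independent in the homology of the genus $n$ surface $\partial X$. Maximal compression therefore reduces $\partial X$ to spheres. Since $X$ is irreducible, it is a handlebody. ∎

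*Proof of Theorem 1.* By Theorem 2, the graphs with completely free embeddings are the underlying graphs of (S1)–(S3). These are exactly the graphs listed, since $Y$ has a face precisely when $M=L(p,2)$ with $p$ odd, both trees with four leaves occur in (S1), and every tree with five leaves embeds in $D_0$ with its leaves at the marked points. ∎
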